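\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Extremal solutions in domains of double revolution]
{A short proof of the regularity of extremal solutions in domains of double revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cabr\'e and Ros-Oton obtained $L^\infty$, $L^p$, and $H^1_0$ bounds for the extremal solution of $-\Delta u=\lambda f(u)$ in domains of double revolution. We give a short and self-contained proof of all parts of their theorem, with no convexity assumption on $f$. A vector-valued test function shows that $(|\nabla u|^2+2\lambda\int_0^uf)^{1/2}$ is bounded in $H^1$ up to the boundary. This gives the energy estimate in all dimensions, and boundedness in dimension $4$, in every smooth domain. In convex domains of double revolution, the $L^\infty$ and $L^p$ bounds follow from one pointwise estimate, obtained by integrating along a segment.
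\end{abstract}

\maketitle

\section{Introduction and results}

We study the problem
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda f(u)&\text{in }\Omega\\
u&>&0&\text{in }\Omega\\
u&=&0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$. Here $\lambda>0$ and
\begin{equation}\label{hyp}
f\in C^1([0,\infty))\text{ is nondecreasing},\quad f(0)>0,\quad \lim_{\ell\to\infty}\frac{f(\ell)}{\ell}=\infty .
\end{equation}
The parameters for which \eqref{pb} has a classical solution have a finite supremum $\lambda^*>0$. For $0<\lambda<\lambda^*$ there is a smallest classical solution $u_\lambda$, and $u_\lambda$ increases with $\lambda$; see \cite{D}. The limit $u^*$ of $u_\lambda$ as $\lambda\uparrow\lambda^*$ is the \emph{extremal solution}.

The question of the regularity of $u^*$ goes back to Brezis and V\'azquez \cite{BV}. For convex $f$, boundedness was proved by Nedev \cite{N} when $n\le3$ and by Villegas \cite{V} when $n=4$. Without convexity of $f$, it was proved by Cabr\'e and Capella \cite{CC} in balls when $n\le9$, and by Cabr\'e \cite{C4} in convex domains when $n\le4$. The optimal dimension in the nonradial case was reached by Cabr\'e, Figalli, Ros-Oton, and Serra.

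\begin{thm}[\cite{CFRS}]\label{thCFRS}
Assume \eqref{hyp}.
\begin{itemize}
\item[i)] If $n\le9$ and either $\Omega$ or $f$ is convex, then $u^*\in L^\infty(\Omega)$.
\item[ii)] If $f$ is convex, then $u^*\in W^{1,2+\gamma}_0(\Omega)$ for some $\gamma=\gamma(n)>0$.
\end{itemize}
\end{thm}

Quantitative and simplified proofs are given in \cite{Cq}. The convexity of $f$ can be dropped in ii); see Erneta \cite{E}. For $n\geq 11$, the Morrey estimates of \cite{CFRS} give $u^*\in L^p$ for $p<2+4/(n-4-2\sqrt{n-1})$. Huang, Zhou, and Zou \cite{HZZ} have recently extended the interior theory to sign-changing nonlinearities, and they announce optimal interior $L^p$ bounds in a forthcoming work. None of these results is used below.

This paper concerns an earlier theorem of Cabr\'e and Ros-Oton \cite{CR}. Let
\begin{equation}\label{split}
n=m+k,\quad m,k\ge2,\qquad s=|(x_1,\dots,x_m)|,\quad t=|(x_{m+1},\dots,x_n)|.
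\end{equation}
A domain is \emph{of double revolution} if it is preserved by the rotations of each factor of $\R^m\times\R^k$. We write
\[
q_{m,k}=\frac{m}{2+\sqrt{m-1}}+\frac{k}{2+\sqrt{k-1}} .
\]

\begin{thm}[\cite{CR}]\label{main}
Assume \eqref{hyp} and \eqref{split}, and let $\Omega$ be a smooth bounded domain of double revolution.
\begin{itemize}
\item[a)] If $n=4$, or if $n\le7$ and $\Omega$ is convex, then $u^*\in L^\infty(\Omega)$.
\item[b)] If $n\ge8$ and $\Omega$ is convex, then $u^*\in L^p(\Omega)$ whenever
\[
p<p_{m,k}:=2+\frac{4}{q_{m,k}-2}.
\]
\item[c)] If $n\le6$, or if $\Omega$ is convex, then $u^*\in H^1_0(\Omega)$.
\end{itemize}
\end{thm}

Our purpose is to give a short proof of the whole theorem. Besides standard elliptic regularity, the a priori estimates use only the usual Sobolev and trace inequalities and the maximum principle.

\begin{rem}
Theorem \ref{thCFRS} improves the convex case of a). It does not cover a) when neither $\Omega$ nor $f$ is convex, and for large $n$ the exponent quoted after it is smaller than $p_{m,k}$. In nonconvex domains, the proof in \cite{CR} relies on estimates from \cite{N}, which were established for convex $f$. Our proof needs only \eqref{hyp}. It also shows that c), and the case $n=4$ of a), hold in every smooth bounded domain.
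\end{rem}

As usual, the theorem follows from a priori estimates for classical solutions of
\begin{equation}\label{pbg}
-\Delta u=g(u)\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
which are \emph{semi-stable}, meaning that
\begin{equation}\label{stab}
\int_\Omega g'(u)\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in H^1_0(\Omega).
\end{equation}

\begin{prop}\label{apriori}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain, let $g\in C^1([0,\infty))$ be positive and nondecreasing, and let $u$ be a semi-stable classical solution of \eqref{pbg}. The following hold with $C$ depending only on $\Omega$ and, in c), on $m$, $k$, and $p$.
\begin{itemize}
\item[a)] $\|\nabla u\|_{L^{2n/(n-2)}(\Omega)}\le C\|u\|_{L^1(\Omega)}$.
\item[b)] If $n\le4$, then $\|u\|_{L^\infty(\Omega)}\le C\|u\|_{L^1(\Omega)}$.
\item[c)] Assume \eqref{split}, that $\Omega$ is a convex domain of double revolution, and that $u=u(s,t)$. If $2\le p\le\infty$ and $q_{m,k}\big(\frac12-\frac1p\big)<1$, then
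\[
u\le C\|u\|_{L^1(\Omega)}\,(s^mt^k)^{-1/p}\qquad\text{in }\Omega\cap\{st>0\}.
\]
\end{itemize}
\end{prop}

Parts a) and b) come from two observations. The first is that the inequality of Sternberg and Zumbrun \cite{SZ} holds up to the boundary, with no cutoff and no boundary term. To see this we test \eqref{stab} with the vector $(\nabla u,0)-|\nabla u|N$, where $N$ is a \emph{unit} vector field with values in $\R^{n+1}$ that extends the inner normal. This is a variant of the scalar test function $|\nabla u|-N\cdot\nabla u$ of \cite{CFRS,E}. With the vector version, there is no need for boundary flattening, a Pohozaev identity, or a covering argument.

The second observation is that the quantity controlled by that inequality dominates the full gradient of
\[
W=\big(|\nabla u|^2+2G(u)\big)^{1/2},\qquad G(\ell)=\int_0^\ell g.
\]
Thus the ordinary Sobolev inequality can be applied to $W$, and we do not need the Michael--Simon inequality on level sets used in \cite{C4}. The function $W^2$ is the classical $P$-function (see \cite{Sp,Mo}), and the pointwise bound on its gradient also appears in \cite[Lemma 2.1]{HZZ}. We are not aware of an earlier use of this test function, or of the global $H^1$ bound for $W$. In part b) we use test functions $|\nabla u|\varphi(u)$, an idea from \cite{C4}, together with Stampacchia's iteration \cite{St}.

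For part c) we keep two ideas of \cite{CR}: the weighted $L^2$ bounds for $u_s$ and $u_t$, and the variables $\sigma=s^{2+\alpha}$, $\tau=t^{2+\beta}$. Since $u$ decreases in $s$ and $t$, these bounds are needed only near the origin, so no boundary estimate from the moving planes method is required. The weighted isoperimetric and Sobolev inequalities of \cite{CR}, and the separate argument given there for the $L^\infty$ bound, are replaced by the following elementary fact.

\begin{prop}\label{calc}
Let $a,b,R>0$ and $2\le p\le\infty$ satisfy $(a+b)\big(\frac12-\frac1p\big)<1$. Let $U\in C^1((0,2R)^2)$ be nonincreasing in each variable, and set
\[
I=\left(\int_{(0,2R)^2}\sigma^{a-1}\tau^{b-1}|\nabla U|^2\,d\sigma d\tau\right)^{1/2}.
\]
Then, with $C$ depending only on $a$, $b$, $p$, and $R$,
\[
U(\sigma,\tau)\le U(R/2,R/2)+C\,I\,(\sigma^a\tau^b)^{-1/p}\qquad\text{for }0<\sigma,\tau<R.
\]
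\end{prop}

Section \ref{sec2} contains the proof of Proposition \ref{apriori}. Theorem \ref{main} is deduced from it in Section \ref{sec3}, and Proposition \ref{calc} is proved in Section \ref{sec4}.

\section{Proof of Proposition \ref{apriori}}\label{sec2}

Throughout this section, $\Omega$, $g$, and $u$ are as in Proposition \ref{apriori}, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Integrals and norms are taken over $\Omega$ unless otherwise indicated.

\begin{rem}
Elliptic regularity gives $u\in C^2(\overline\Omega)$. Differentiating \eqref{pbg}, we see that each $v=u_{x_i}$ satisfies
\begin{equation}\label{lin}
\int\nabla v\cdot\nabla\xi\,dx=\int g'(u)v\xi\,dx\qquad\text{for all }\xi\in H^1_0(\Omega).
\end{equation}
By summing over components, we may use \eqref{stab} and \eqref{lin} with vector-valued $v$ and $\xi$. Matrices carry the Euclidean norm and scalar product.
\end{rem}

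For $1\le j\le n$ and $v=(u_{x_1},\dots,u_{x_j})$, the function $|v|$ is Lipschitz, and we define almost everywhere
\[
\A_j=\big(|Dv|^2-|\nabla|v||^2\big)^{1/2},\qquad \A=\A_n .
\]
For $j=n$, the first lemma is the inequality of \cite{SZ}. The proof is the same for every $j$; see \cite[Lemma 6.3]{FS} for a similar statement in the Bernoulli problem.

\begin{lem}\label{SZ}
If $\eta$ is Lipschitz and vanishes on $\partial\Omega$, then
\[
\int\A_j^2\eta^2\,dx\le\int|v|^2|\nabla\eta|^2\,dx.
\]
\end{lem}

\begin{proof}
Take $\xi=\eta^2v$ in \eqref{lin} and $\xi=\eta|v|$ in \eqref{stab}. This gives
\[
\int\big\{\eta^2|Dv|^2+2\eta|v|\,\nabla|v|\cdot\nabla\eta\big\}dx=\int g'(u)|v|^2\eta^2\,dx\le\int\big|\eta\nabla|v|+|v|\nabla\eta\big|^2dx .
\]
When the last square is expanded, the mixed terms cancel.
\end{proof}

The next lemma is our only estimate at the boundary.

\begin{lem}\label{global}
We have $\|\A\|_{L^2}\le C\|\nabla u\|_{L^2}$, with $C$ depending only on $\Omega$.
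\end{lem}

\begin{proof}
Fix $\delta>0$ such that $d$ is smooth in $\overline\Omega\cap\{d\le\delta\}$, and let
\[
N=(\cos\theta\,\nabla d,\ \sin\theta)\in\R^{n+1},\qquad\theta=\tfrac\pi2\min\{d/\delta,1\}.
\]
Then $N$ is Lipschitz in $\overline\Omega$ and $|N|=1$. Set
\[
v=(\nabla u,0),\qquad w=|\nabla u|N,\qquad\xi=v-w.
\]
On $\partial\Omega$ we have $\nabla u=|\nabla u|\nabla d$, so $\xi$ vanishes there. Since $|w|=|v|$, we also have $|\xi|^2=2v\cdot\xi$. Hence, by \eqref{lin} and \eqref{stab},
\[
2\int Dv\cdot D\xi\,dx=2\int g'(u)\,v\cdot\xi\,dx=\int g'(u)|\xi|^2\,dx\le\int|D\xi|^2\,dx .
\]
Because $Dw=Dv-D\xi$, this says that $\int|Dv|^2dx\le\int|Dw|^2dx$. Finally, $|N|=1$ gives $|Dw|^2=|\nabla|\nabla u||^2+|\nabla u|^2|DN|^2$. Therefore
\[
\int\A^2\,dx\le\int|\nabla u|^2|DN|^2\,dx.\qedhere
\]
\end{proof}

We now turn to $W=(|\nabla u|^2+2G(u))^{1/2}$. This function is continuous in $\overline\Omega$, positive and $C^1$ in $\Omega$, and satisfies $W\ge|\nabla u|$.

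\begin{lem}\label{Pfun}
We have $|\nabla W|\le\sqrt{n-1}\,\A$ almost everywhere, and $\|W\|_{H^1}\le C\|\nabla u\|_{L^2}$ with $C$ depending only on $\Omega$.
\end{lem}

\begin{proof}
By the equation, $W\nabla W=D^2u\,\nabla u-\Delta u\,\nabla u$. Thus $\nabla W=0$ wherever $\nabla u=0$. At any other point, choose orthonormal coordinates in which $\nabla u=|\nabla u|e_n$. There $\nabla|\nabla u|=(u_{1n},\dots,u_{nn})$, and so
\[
\A^2=\sum_{i\le n}\sum_{j<n}u_{ij}^2,\qquad
W\nabla W=|\nabla u|\Big(u_{1n},\dots,u_{n-1,n},\,-\sum_{j<n}u_{jj}\Big).
\]
The pointwise bound follows from the Cauchy--Schwarz inequality and $|\nabla u|\le W$.

Since $g$ is nondecreasing, $\int G(u)\,dx\le\int ug(u)\,dx=\int|\nabla u|^2dx$. Hence $\|W\|_{L^2}^2\le3\|\nabla u\|_{L^2}^2$, and Lemma \ref{global} gives the bound for $\|\nabla W\|_{L^2}$.
\end{proof}

The symmetry enters only through the next two lemmas. Both have an analogue for $u_t$, with $k$ in place of $m$. The first is an interior form of the main estimate of \cite{CR}.

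\begin{lem}\label{weight}
Assume \eqref{split} and $u=u(s,t)$. If $0\le\alpha<\sqrt{m-1}$, then
\[
\int u_s^2\,(d/s)^{2\alpha+2}\,dx\le C\int u_s^2\,dx,
\]
with $C$ depending only on $m$ and $\alpha$.
\end{lem}

\begin{proof}
We use Lemma \ref{SZ} with $j=m$. Here $v=u_s\omega$, where $\omega=(x_1,\dots,x_m)/s$ is a unit vector with $|D\omega|^2=(m-1)/s^2$. Thus $\A_m^2=(m-1)u_s^2/s^2$ almost everywhere.

For $\varepsilon>0$, let $\rho=d/(s+\varepsilon)$ and $\eta=d\rho^\alpha$. Fix $\gamma\in(\alpha^2,m-1)$. Then
\[
\frac{\eta^2}{s^2}\ge\rho^{2\alpha+2},\qquad
|\nabla\eta|^2\le\big(\alpha\rho^{\alpha+1}+(\alpha+1)\rho^\alpha\big)^2\le\gamma\rho^{2\alpha+2}+C .
\]
Lemma \ref{SZ} yields $(m-1-\gamma)\int u_s^2\rho^{2\alpha+2}dx\le C\int u_s^2\,dx$, and we let $\varepsilon\downarrow0$.
\end{proof}

The second is a case of the theorem of Gidas, Ni, and Nirenberg \cite{GNN}. For semi-stable solutions it has the following standard direct proof.

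\begin{lem}\label{mono}
If $\Omega$ is a convex domain of double revolution and $u=u(s,t)$, then $u_s\le0$.
\end{lem}

\begin{proof}
Since $u$ is even in $x_1$, we have $u_{x_1}=0$ on $\{x_1=0\}$. If $x\in\partial\Omega$ and $x_1>0$, the segment from $x$ to its reflection in $\{x_1=0\}$ lies in $\overline\Omega$, so $u_{x_1}(x)\le0$. Hence $\xi=(u_{x_1})^+\chi_{\{x_1>0\}}$ is Lipschitz and vanishes on $\partial\Omega$.

By \eqref{lin}, equality holds in \eqref{stab} for this $\xi$. Thus $\xi$ minimizes the quadratic form $\int\{|\nabla\xi|^2-g'(u)\xi^2\}dx$ in $H^1_0(\Omega)$, and so $-\Delta\xi=g'(u)\xi\ge0$ weakly in $\Omega$. Since $\xi\ge0$ vanishes in half of $\Omega$, the strong maximum principle gives $\xi\equiv0$. We conclude because $u_{x_1}=u_sx_1/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
a) Let $E=\|\nabla u\|_{L^2}$. By Lemma \ref{Pfun} and the Sobolev and trace inequalities,
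\[
\|W\|_{L^{2n/(n-2)}}+\|W\|_{L^1(\partial\Omega)}\le CE .
\]
For $M>0$, the equation and the divergence theorem give
\[
\int_{\{u<M\}}|\nabla u|^2dx=\int g(u)\min\{u,M\}\,dx\le M\int g(u)\,dx=M\int_{\partial\Omega}|\nabla u|\le CME.
\]
By the inequalities of H\"older and Chebyshev,
\[
\int_{\{u\ge M\}}|\nabla u|^2dx\le|\{u\ge M\}|^{2/n}\,\|W\|^2_{L^{2n/(n-2)}}\le C\big(\|u\|_{L^1}/M\big)^{2/n}E^2 .
\]
Take $M=C_0\|u\|_{L^1}$, with $C_0$ so large that the last expression is at most $E^2/2$. Adding the two estimates, we find $E\le C\|u\|_{L^1}$. Therefore
\begin{equation}\label{Wbound}
\|\nabla u\|_{L^{2n/(n-2)}}\le\|W\|_{L^{2n/(n-2)}}\le C\|u\|_{L^1}.
\end{equation}

\medskip

b) Let $n\le4$ and $y(\ell)=\|W\|_{L^4(\{u>\ell\})}$. By \eqref{Wbound}, $y_0:=y(0)\le C\|u\|_{L^1}$. Given $\ell\ge0$ and $h>0$, set $\eta=\min\{1,(u-\ell)^+/h\}$. This function vanishes on $\partial\Omega$, and $|\nabla\eta|\le h^{-1}W\chi_{\{u>\ell\}}$. The embedding $H^1_0\subset L^4$ and Lemmas \ref{Pfun} and \ref{SZ} give
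\[
y(\ell+h)\le\|\eta W\|_{L^4}\le C\big(\|\eta\A\|_{L^2}+\|W\nabla\eta\|_{L^2}\big)\le C\|W\nabla\eta\|_{L^2}\le\frac{C_1}{h}\,y(\ell)^2 .
\]
Define $\ell_0=0$ and $\ell_{i+1}=\ell_i+2^{1-i}C_1y_0$. By induction, $y(\ell_i)\le2^{-i}y_0$. Since $\ell_i\le4C_1y_0$ for all $i$, we get $y(4C_1y_0)=0$. As $W>0$ in $\Omega$, this means that $u\le4C_1y_0\le C\|u\|_{L^1}$.

\medskip

c) Choose $\alpha\in[0,\sqrt{m-1})$ and $\beta\in[0,\sqrt{k-1})$ so close to the right endpoints that
\[
a=\frac m{2+\alpha}\qquad\text{and}\qquad b=\frac k{2+\beta}
\]
satisfy $(a+b)(\frac12-\frac1p)<1$. Let $\sigma=s^{2+\alpha}$, $\tau=t^{2+\beta}$, and $U(\sigma,\tau)=u(s,t)$. By convexity and symmetry, $0\in\Omega$. We may therefore fix $R>0$ such that the compact set $K=\{x\in\R^n:\sigma\le2R,\ \tau\le2R\}$ lies in $\Omega$.

Up to constant factors, $U_\sigma$ and $U_\tau$ equal $u_ss^{-\alpha-1}$ and $u_tt^{-\beta-1}$, and $s^{m-1}t^{k-1}dsdt$ equals $\sigma^{a-1}\tau^{b-1}d\sigma d\tau$. Since $d$ has a positive lower bound on $K$, Lemma \ref{weight} and part a) give
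\[
\int_{(0,2R)^2}\sigma^{a-1}\tau^{b-1}|\nabla U|^2d\sigma d\tau\le C\int_K\big\{u_s^2s^{-2\alpha-2}+u_t^2t^{-2\beta-2}\big\}dx\le C\|u\|_{L^1}^2 .
\]
By Lemma \ref{mono}, $U$ is nonincreasing in each variable. In particular $u\ge U(R/2,R/2)$ on $\{\sigma<R/2,\ \tau<R/2\}$, whence $U(R/2,R/2)\le C\|u\|_{L^1}$.

Note that $\sigma^a\tau^b=s^mt^k$ is bounded in $\Omega$. Thus Proposition \ref{calc} gives the desired estimate in $\{\sigma<R,\ \tau<R\}$. This set contains $\kappa\Omega$ for some $\kappa\in(0,1)$, and $u(x)\le u(\kappa x)$ by Lemma \ref{mono}. The estimate therefore holds in all of $\Omega$.
\end{proof}

\section{Regularity of the extremal solution}\label{sec3}

We first recall why the minimal solutions are semi-stable and bounded in $L^1$. These facts are classical (see \cite{D}) and do not require $f$ to be convex.

Suppose that $-\Delta-\lambda f'(u_\lambda)$ had a negative first Dirichlet eigenvalue, with eigenfunction $\varphi>0$. Then $u_\lambda-\varepsilon\varphi$ would be a positive supersolution of \eqref{pb} for small $\varepsilon>0$. Since $0$ is a subsolution, there would be a solution smaller than $u_\lambda$, which is impossible.

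Next, let $\varphi_1>0$ be a first Dirichlet eigenfunction of $-\Delta$. Multiplying \eqref{pb} by $\varphi_1$ and using that $f$ is superlinear, we bound $\lambda\int_\Omega f(u_\lambda)\varphi_1\,dx$ uniformly for $\lambda^*/2<\lambda<\lambda^*$. The function $\zeta$ with $-\Delta\zeta=1$ in $\Omega$ and $\zeta=0$ on $\partial\Omega$ satisfies $\zeta\le C\varphi_1$. Hence $\int_\Omega u_\lambda\,dx=\lambda\int_\Omega f(u_\lambda)\zeta\,dx\le C$.

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{apriori} to $u_\lambda$, with $g=\lambda f$, and let $\lambda\uparrow\lambda^*$. Part a) of the proposition bounds $u_\lambda$ in $H^1_0(\Omega)$, so $u^*\in H^1_0(\Omega)$ by weak compactness. Part b) gives $u^*\in L^\infty(\Omega)$ when $n=4$. Neither step uses the symmetry or the convexity of $\Omega$.

Assume now that $\Omega$ is convex. The smallest solution is invariant under every rotation that preserves $\Omega$, so $u_\lambda=u_\lambda(s,t)$. Part c) of the proposition then gives
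\begin{equation}\label{pointwise}
u^*\le C(s^mt^k)^{-1/p}\qquad\text{if }\ 2\le p\le\infty\ \text{ and }\ q_{m,k}\Big(\frac12-\frac1p\Big)<1 .
\end{equation}
The number $q_{m,k}$ is symmetric and increasing in $m$ and $k$. Moreover, $q_{2,5}$ and $q_{3,4}$ are smaller than $1.96$, while $q_{2,6}$, $q_{3,5}$, and $q_{4,4}$ are larger than $2.08$. Hence $q_{m,k}<2$ if $n\le7$, and $q_{m,k}>2$ if $n\ge8$.

If $n\le7$, we take $p=\infty$ in \eqref{pointwise} and obtain $u^*\in L^\infty(\Omega)$. If $n\ge8$, then \eqref{pointwise} holds for $2\le p<p_{m,k}$. For such $p$, every $0<r<p$, and $L$ large enough,
\[
\int_\Omega(u^*)^r\,dx\le C\int_0^L s^{m(1-r/p)-1}\,ds\int_0^L t^{k(1-r/p)-1}\,dt<\infty .
\]
Since $p$ can be taken arbitrarily close to $p_{m,k}$, this proves b).
\end{proof}

\section{A pointwise inequality for monotone functions}\label{sec4}

Averaging over rectangles turns the integral bound on $\nabla U$ into a pointwise bound on the gradient of the average. By monotonicity, this average lies above $U$.

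\begin{proof}[Proof of Proposition \ref{calc}]
For $0<\sigma,\tau<2R$, let
\[
V(\sigma,\tau)=4\int_{1/2}^1\int_{1/2}^1U(y\sigma,z\tau)\,dydz .
\]
Then $U(\sigma,\tau)\le V(\sigma,\tau)\le U(\sigma/2,\tau/2)$. Differentiating under the integral sign and using the Cauchy--Schwarz inequality, we get
\[
|\nabla V(\sigma,\tau)|^2\le\frac4{\sigma\tau}\int_{\sigma/2}^{\sigma}\int_{\tau/2}^{\tau}|\nabla U|^2\le C\,I^2\sigma^{-a}\tau^{-b}.
\]
Now let $0<\sigma,\tau<R$, and integrate along the segment from $(\sigma,\tau)$ to $(\sigma+R,\tau+R)$. Since $V(\sigma+R,\tau+R)\le U(R/2,R/2)$, we obtain
\[
U(\sigma,\tau)\le V(\sigma,\tau)\le U(R/2,R/2)+C\,I\int_0^R(\sigma+r)^{-a/2}(\tau+r)^{-b/2}\,dr .
\]
Finally, $\sigma+r\ge\sigma^{2/p}r^{1-2/p}$, and likewise for $\tau$. The last integral is therefore at most
\[
(\sigma^a\tau^b)^{-1/p}\int_0^Rr^{-(a+b)(\frac12-\frac1p)}\,dr,
\]
and the integral in $r$ converges by hypothesis.
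\end{proof}

\end{document}
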